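\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\newtheorem{remark}[them]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\Bb}{\overline{\mathcal B}}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\He}{\mathcal H}
\newcommand{\Kb}{\overline K}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Tangles, three-flows and the chromatic algebra]{Tangles, three-flows\\ and the chromatic algebra}
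\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the kernel and the image of the Fendley--Krushkal homomorphism from the $SO(3)$ Birman--Murakami--Wenzl algebra to the chromatic algebra, in every degree, over every commutative ring, and for every value of the parameter. Whenever $Q-3$ is invertible, the chromatic algebra is the quotient of the BMW algebra by one explicit relation on four strands. This extends a theorem of Lehrer and Zhang for generic parameter to roots of unity and to all characteristics. In general the only obstruction to expressing a planar graph in terms of tangles comes from nowhere-zero $\mathbb Z/3$-flows. At $Q=3$ we find generators of the kernel and show that infinitely many local relations are needed.
\end{abstract}

\maketitle

\section{Introduction}

The $SO(3)$ Kauffman polynomial of a link can be computed by trading each crossing for a combination of planar pictures and evaluating chromatic polynomials. Fendley and Krushkal \cite[Theorem 5.1]{FK} lifted this procedure to a homomorphism
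\[
i\colon BMW_n\longrightarrow \C_n
\]
from the $SO(3)$ Birman--Murakami--Wenzl algebra with parameter $q$ to the chromatic algebra with parameter $Q=q+2+q^{-1}$. The latter is spanned by planar graphs, the domain walls of the $Q$-state Potts model, and the image of $i$ is the span of the $4$-valent ones. They noted that $i$ is not onto when the coefficients are polynomials, conjectured that it is injective, and asked for the exact relation between the two algebras \cite[Remark 5.4 and \S 8.4]{FK}.

Partial answers come from invariant theory, since for $Q\ne0$ the chromatic algebra is the commutant of quantum $\mathfrak{sl}_2$ on a tensor power of its three-dimensional module (compare \cite[\S\S 6--7]{FK} with \cite{ALZ}). Lehrer and Zhang \cite{LZ1,LZ2} proved that over the field $\mathbb C(q^{1/2})$ the BMW algebra maps onto this commutant, with kernel generated by one element of $BMW_4$. In particular the injectivity conjecture fails for $n\geq4$. They left open the extension to roots of unity. At $q=1$ the kernel was shown to have a single generator, in characteristic different from $2$, by Hu and Xiao \cite{HX}. Surjectivity at roots of unity of order $\ell>2$, $\ell\neq 6$, again in characteristic different from $2$, is due to T.~Andersen \cite{TA}, as reported in \cite{ALZ,An}. We do not know of an earlier determination of generators for the kernel at general roots of unity, or of the image in the excluded case $\ell=6$. That case is $Q=3$, the three-state Potts model.

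This paper answers the question of Fendley and Krushkal with no restriction on the ground ring or the parameter. We construct an element $\Phi\in BMW_4$ over $\mathbb Z[q^{\pm1}]$ and prove that for any commutative ring $R$ and any unit $q\in R$ there is an exact sequence
\begin{equation}\label{eq:main}
0\to \Ann_R(Q-3)^{c_n}\to BMW_n/(\Phi)\xrightarrow{\ i\ }\C_n\to \bigl(R/(Q-3)\bigr)^{c_n}\to0,
\qquad c_n=\sum_{k\geq1}\binom{2n}{n+3k}.
\end{equation}
Thus $Q=3$ is the only exceptional value. Its role has a simple explanation. An orientation of a graph defines a nowhere-zero $\mathbb Z/3$-flow when the in-degree and out-degree of each vertex agree modulo $3$. At a $4$-valent vertex they must then be equal, so $4$-valent graphs obey a conservation law which other graphs violate. We show that this law characterizes the image of $i$. The possible violations, $\pm6,\pm12,\dots$, also index an infinite family of new relations among tangles at $Q=3$.

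Section \ref{sec:algebras} recalls the two algebras and states the main theorem. The image of $i$ is found in section \ref{sec:image}, and $\Phi$ is constructed in section \ref{sec:four}. Sections \ref{sec:away} and \ref{sec:near} show that $\Phi$ accounts for all relations over $\mathbb Z[q^{\pm1}]$, first away from $Q=3$ and then, by a different method, near $Q=3$. The proof is completed in section \ref{sec:rings}, and section \ref{sec:questions} contains some remarks and questions.

\section{The chromatic and BMW algebras}\label{sec:algebras}

In this section we fix notation and collect the known facts that will be used. Unless another ring is named, coefficients lie in $A=\mathbb Z[q^{\pm1}]$. Put
\[
s=Q-2=q+q^{-1},\qquad t=Q-3,\qquad \gamma=s^2+s-1 .
\]
Note that $s\equiv\gamma\equiv1$ modulo $t$.

Let $\C(a,b)$ be the module spanned by planar graphs in a rectangle, with $a$ endpoints at the bottom and $b$ at the top, modulo three relations: $G=G/e-G\backslash e$ for an inner edge $e$ which is not a loop; a loop may be erased at the cost of a factor $Q-1$; and a graph with an interior $1$-valent vertex is zero. These modules form a monoidal category $\C$, and $\C_n=\C(n,n)$. We write $\C(m)=\C(0,m)$, and identify $\C(a,b)$ with $\C(a+b)$ by bending strands. The product $xy$ has $x$ on top, and $x^*$ is the reflection of $x$ in a horizontal line.

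The module $\C(m)$ is free on the noncrossing partitions of $m$ points without singletons, a block of size $r$ being drawn as an $r$-valent vertex $Z_r$. This is \cite[Lemma 4.4]{FK}, whose state sum proof works over $A$ and for all $m$. Denote the rank by $r_m$; thus $r_6=15$ and $r_8=91$.

Put $Y=Z_3\in\C(3)$. Let $\delta\in\C(1,2)$ and $\mu=\delta^*$ be the trivalent vertices, $X\in\C_2$ the $4$-valent vertex, and $\cu,\ca$ the cup and cap. Set
\[
e=\cu\ca,\qquad H=\delta\mu=X-e,\qquad D=\delta\ot\delta .
\]
A subscript on one of these maps gives the leftmost position at which it acts. Contraction and deletion give
\begin{equation}\label{eq:basic}
\ca\cu=s+1,\qquad \mu\delta=s,\qquad \mu\cu=0,\qquad \delta_1\delta+\cu_1=\delta_2\delta+\cu_2 .
\end{equation}
A triangle of trivalent vertices equals $tY$, and a square equals $1+(s-2)H+te$. For a basis partition $\pi$,
\begin{equation}\label{eq:split}
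\delta_j\pi=(\pi\text{ with the point $j$ doubled})-\cu_j(\pi\text{ with the point $j$ removed}),
\end{equation}
where a partition with a singleton is read as zero.

Let $\B(a,b)$ be spanned by framed tangles, modulo $g-g^{-1}=(q-q^{-1})(1-e)$, $ge=q^{-2}e$ and $\ca\cu=Q-1$, where $g$ is the crossing. Then $BMW_n=\B(n,n)$. A basis of $\B(m)$ is obtained by drawing each perfect matching of the $m$ points with as few crossings as possible, the overpasses being chosen arbitrarily \cite{MW}. The quotient of $BMW_n$ by the span of the tangles which factor through $n-2$ strands is the Hecke algebra $\He_n$.

By \cite[Theorem 5.1]{FK}, the substitution $g\mapsto q-X+q^{-1}e$ respects these relations, so it defines a monoidal functor $i\colon\B\to\C$. We use the same formula to define $X$ and $H$ in $BMW_2$, so that
\begin{equation}\label{eq:g}
g=q-H+(q^{-1}-1)e .
\end{equation}
Write $\I$ for the image of $i$ and $K$ for its kernel. In $\C$ a strand may be slid over or under a vertex \cite{Ya}; this also follows from the embedding in the Temperley--Lieb algebra \cite[Theorem 6.3, Lemma 7.1]{FK}.

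A \emph{module} over one of our categories is a linear functor on it. For $x\in\C(m)$ let $\langle x\rangle$ be the $\B$-module spanned by the elements $bx$, with $b$ a tangle, and similarly for several generators. By sliding, $\langle x\rangle$ contains every diagram made of $4$-valent vertices and one copy of $x$. In particular $\C=\sum_k\langle Y^{\ot k}\rangle$. In the same way, the tensor ideal of $\B$ generated by $x\in\B(m)$ consists of the elements $bx$, $b\in\B$.

\begin{lem}\label{lem:six}
The map $i\colon\B(m)\to\C(m)$ is bijective for $m=0,2,4$ and injective for $m=6$. The quotient $\C(6)/\I(6)$ is isomorphic to $A/t$ and is generated by $Z_6$, which is congruent to each rotation of $Y\ot Y$.
\end{lem}

\begin{proof}
Replacing crossings by $X$ is a triangular change of basis in $\B(m)$. The matchings with at most one crossing then give the partitions with blocks of size $2$ and $4$. For $m=6$, the three matchings with two crossings give $Z_6$ minus the three rotations of $Y\ot Y$. The last matching gives $tZ_6$ plus partitions with blocks of size $2$ and $4$.
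\end{proof}

For $x\in\I(6)$ we denote its preimage in $\B(6)$ by $[x]$. As usual, $BMW_k\subset BMW_n$ for $k\leq n$, by adding vertical strands.

\begin{them}\label{thm:main}
There are elements $\Phi\in BMW_4$, and $\Psi_k\in BMW_{3k}$ for $k\geq1$, with $i(\Phi)=0$ and $i(\Psi_k)=(Q-3)(YY^*)^{\ot k}$, such that the following hold after extending scalars to any commutative ring $R$ with a unit $q$.
\begin{enumerate}
\item For each $n\geq1$ there is an exact sequence \eqref{eq:main}, where $(\Phi)=0$ if $n\leq3$.
\item The kernel of $i\colon BMW_n\to\C_n$ is the two-sided ideal generated by $\Phi$ (if $n\geq4$) and the elements $r\Psi_k$ with $3k\leq n$ and $r\in\Ann_R(Q-3)$.
\item If $\Ann_R(Q-3)\neq0$, the kernel of $i$ is not generated as a tensor ideal by elements with a bounded number of endpoints.
\end{enumerate}
\end{them}

\begin{remark}
Suppose $R$ is a field. If $Q\neq3$ then $\C_n\cong BMW_n/(\Phi)$. If $Q=3$, the image of $i$ has codimension $c_n=0,0,1,8,45,221,\dots$, and the kernel has dimension $(2n-1)!!-r_{2n}+c_n$. So $i$ is injective exactly when $n\leq2$, or $n=3$ and $Q\neq3$.
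\end{remark}

\section{Three-flows and the image of the BMW algebra}\label{sec:image}

Here we decide which elements of $\C_n$ are combinations of $4$-valent graphs. Call an orientation of a graph a \emph{flow} if at each interior vertex the in-degree and out-degree are congruent modulo $3$. A flow labels each endpoint by $+$ (upward) or $-$ (downward). Let $F(G)$ be the matrix, with entries in $A/t$, which counts the flows on $G$ with given labels. These numbers satisfy the chromatic relations with $Q=3$, so $F$ is a monoidal functor on $\C$. For example, $F(H)$ is the diagonal projection onto the span of $++$ and $--$.

For a word $\sigma$ in $\pm$, let $|\sigma|$ be the sum of its letters and $\bar\sigma$ the opposite word. A matrix is \emph{balanced} if its $(\sigma,\tau)$ entry vanishes whenever $|\sigma|\neq|\tau|$.

\begin{lem}\label{lem:flows}
For $m\geq1$, the module $F(\C(m))$ is spanned by the vectors $\sigma+\bar\sigma$ with $|\sigma|\equiv0\bmod 3$, and $F(\I(m))$ by those with $|\sigma|=0$.
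\end{lem}

\begin{proof}
The images lie in these spans, because flows can be reversed and are conserved modulo $3$ at all vertices, and exactly at $4$-valent ones. Conversely, a product of the projections $F(H_j)$ and $1-F(H_j)$ isolates any given pair $\sigma,\bar\sigma$. So it is enough to find a graph with exactly one flow labelled $\sigma$. Join adjacent opposite letters by cups, repeatedly, and join the remaining equal letters in threes. If $|\sigma|=0$, only cups are used.
\end{proof}

\begin{them}\label{thm:image}
An element $x\in\C_n$ lies in the image of $i$ if and only if $F(x)$ is balanced.
\end{them}

For $n\leq3$ this follows from lemma \ref{lem:six}, since the coefficient of $+^6$ is $1$ in $F(Z_6)$ and vanishes on $F(\I(6))$. For general $n$, by lemma \ref{lem:flows}, we must show that the even part of the tensor ideal $J=\ker F$ lies in $\I$.

Let $U_j\in\C(5)$ consist of a cup joining the points $j,j+1$ (modulo $5$) and a trivalent vertex. Define
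\begin{equation}\label{eq:P}
P=U_1+s^2U_2+U_3+sU_4+sU_5-(s+1)Z_5 .
\end{equation}
For $x=aZ_5+\sum b_jU_j$, contraction and deletion give
\begin{align*}
\ca_1x&=\bigl((s+1)(a+b_1)+b_2+b_5\bigr)Y,\\
\mu_1x&=(sa+b_2+b_5)Z_4+(sb_4-b_2)\,\cu_1\cu+(sb_3-b_5)\,\cu_2\cu .
\end{align*}
These formulas and their rotations show that
\begin{equation}\label{eq:Pprop}
\mu_1P=\ca_1P=\mu_3P=\ca_3P=\ca_4P=0,\qquad \ca_2P=t\gamma Y .
\end{equation}
Modulo $t$ we have $P\equiv\sum U_j-2Z_5$, which is invariant under rotation. A word of length $5$ with sum divisible by $3$ has one letter different from the others, and occurs in exactly two of the $F(U_j)$. Hence $F(P)=0$.

\begin{lem}\label{lem:J}
The tensor ideal $J$ of $\C$ is generated by $t$ and $P$.
\end{lem}

\begin{proof}
By \eqref{eq:split}, the partition $\{1,2\}\{3,6\}\{4,5\}$ has coefficient $-1$ in $\delta_1P$. It is a rotation of the identity of $\C_3$, and every other basis element of $\C_3$ is a sum of maps factoring through at most two strands. So modulo the ideal generated by $t$ and $P$, the identity on $m\geq3$ strands is a sum of maps factoring through fewer strands. The lemma follows by induction on $m$, since $J(m)=t\,\C(m)$ for $m\leq2$.
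\end{proof}

The next lemma allows a free trivalent vertex to be absorbed into another part of a diagram. It rests on the identities
\begin{equation}\label{eq:attach}
Y\ot1=(D+b)\delta,\qquad 1\ot Y=(D+b')\delta,
\end{equation}
where $b=\cu_1+\cu_3-X_1\cu_2$ and $b'=\cu_1+\cu_3-X_3\cu_2$ lie in $\I(2,4)$. To see these, note that in $\C(1,4)$ one has $(D+\cu_1+\cu_3)\delta=Z_5$, $X_1\cu_2\delta=Z_5-Y\ot1$ and $X_3\cu_2\delta=Z_5-1\ot Y$.

\begin{lem}\label{lem:absorb}
If $x\in\C(m)$ and $\mu_jx=\ca_jx=0$, then $Y\ot x\in\langle\delta_jx\rangle=\langle\delta_{j+1}x\rangle$.
\end{lem}

\begin{proof}
We have $g_jx=qx$. Sliding $\delta$ through this crossing shows that the two modules are equal; call them $M$. Let $x_0,x_1,x_2$ be obtained by inserting $Y$ just before, between, and just after the legs $j,j+1$ of $x$. By \eqref{eq:attach}, $x_0\equiv x_1\equiv x_2$ modulo $M$. Also $tx_2\in M$, because $tD\in\I$ by lemma \ref{lem:six}. Now $H_{j+3}x_0=0$ and $H_{j+3}x_2=sx_2$, so $sx_2\in M$. Since $s-t=1$ we get $x_2\in M$, and $x_2$ differs from $Y\ot x$ by a braid.
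\end{proof}

\begin{proof}[Proof of theorem \ref{thm:image}]
Put $\mathcal O=\langle P,tY\rangle$. By \eqref{eq:Pprop} and two applications of lemma \ref{lem:absorb},
\[
Y\ot P\in\langle\delta_2P\rangle,\qquad Y\ot Y\ot P\in\langle D_2P\rangle .
\]
Modulo $\I(2,4)$ we have $D\equiv Z_6=Z_5\mu+Z_4\ca$. Both $\mu_2P$ and $\ca_2P$ are divisible by $t$, by \eqref{eq:Pprop} and the rotation invariance of $P$ modulo $t$. So $D_2P\in\langle P\rangle+t\,\C(7)$. Moreover $\C(7)\subset\langle Y\rangle$: a basis partition of seven points has one odd block, its other blocks have size $2$ or $4$, and $Z_5,Z_7\in\langle Y\rangle$ by splitting off $4$-valent vertices. Therefore $Y^{\ot2}\ot P\in\mathcal O$.

Capping two legs of $P$ gives $t\gamma Y^{\ot3}\in\mathcal O$. Also $t^2Y^{\ot3}=tY^{\ot2}\ot tY\in\mathcal O$. As $\gamma\equiv1$ modulo $t$, it follows that $tY^{\ot3}\in\mathcal O$. Thus $Y^{\ot2}\ot\mathcal O\subset\mathcal O$. By lemma \ref{lem:J}, $J=\sum_k\langle tY^{\ot k},\,Y^{\ot k}\ot P\rangle$, and so
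\begin{equation}\label{eq:Jgen}
J^{\rm odd}=\langle P,\ tY\rangle,\qquad J^{\rm even}=t\I+\langle \delta_2P,\ tY\ot Y\rangle .
\end{equation}
The last two generators have six endpoints and are killed by $F$, so they lie in $\I$.
\end{proof}

\section{The relation on four strands}\label{sec:four}

We now construct $\Phi$ and show that it generates the kernel in degree $4$. The formula for a square shows that
\[
\Psi_1=H_1H_2H_1-H_1-(s-2)H_1e_2H_1\in BMW_3
\]
satisfies $i(\Psi_1)=tYY^*$. Put $c=Y^*\ot\delta-D^*$, which lies in $\I(4,2)$ by lemma \ref{lem:six}. By \eqref{eq:attach}, $YY^*\ot1=(D+b)(D^*+c)$. Also $H_1H_3=DD^*$, and $F((H_2-1)D)$ is balanced. So the following element is well defined and satisfies $i(\Phi)=0$.

\begin{defi}
Let
\begin{multline*}
\Phi=\Psi_1-tH_1H_3+(H_2-s)H_1H_3(H_2-1)\\
-[tD+tb]\,[c]-[b]\,[tD^*]-[(H_2-s)D]\,[D^*(H_2-1)] .
\end{multline*}
\end{defi}

The leading term $H_1H_3$ and the strategy of passing to the Hecke algebra come from \cite{LZ1}. The other terms are chosen to work over $A$.

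In $\He_n$ one has $H_j^2=sH_j$ and $H_1H_2H_1-H_1=H_2H_1H_2-H_2$. Call the latter element $\xi$; it is annihilated on both sides by $H_1-s$ and $H_2-s$. Put $f=H_1H_3$, $\nu=(H_2-s)f$ and $\nu^*=f(H_2-s)$. The image of $\Phi$ in $\He_4$ is
\[
\varphi=\xi-tf+\nu(H_2-1).
\]

\begin{lem}\label{lem:hecke}
In $\He_4/(\varphi)$ one has
\begin{gather*}
\xi=tf,\qquad t\nu=t\nu^*=t^2f=0,\qquad \nu(H_2-s)=(H_2-1)f(H_2-1)=0,\\
H_j\nu=\nu^*H_j=-tf\quad (j=1,3).
\end{gather*}
The ideal generated by $f$ in this quotient is spanned by $f,\nu,\nu^*$.
\end{lem}

\begin{proof}
From $0=(H_2-s)\varphi=\nu(1-sH_2)$ we get $\nu H_2=s^2\nu H_2=s\nu$, and then $s^2\nu=\nu$. Thus every $H_j$ acts on $\nu$ from the right by $s$, and $0=\nu\varphi=-t\nu$. Hence $\nu(H_2-1)=0$ and $\xi=tf$. Multiplying by $H_2-s$ on the right gives $t\nu^*=0$. Next,
\[
H_1\nu=\xi H_3+(1-s^2)f=-tf,
\]
so $t^2f=0$. The three similar identities follow by reversing products and by conjugating with the half twist. Finally $(H_2-1)f(H_2-1)=(\nu+tf)(H_2-s+t)=0$. The identities show that the span of $f,\nu,\nu^*$ is an ideal.
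\end{proof}

\begin{prop}\label{prop:four}
The kernel $K(4,4)$ is generated by $\Phi$ as a two-sided ideal of $BMW_4$.
\end{prop}

\begin{proof}
By theorem \ref{thm:image}, $K(4,4)$ has rank $105-91=14$. The algebra $\He_4/(\xi,f)$ is the Temperley--Lieb algebra modulo the four diagrams without through strands, so it is free of rank $10$. By lemma \ref{lem:hecke}, $(\varphi)$ has rank $14$. Hence $K(4,4)$ maps isomorphically onto an ideal $\mathfrak k\supset(\varphi)$ of $\He_4$, and $\mathfrak k/(\varphi)$ is torsion, so it lies in the span of $f,\nu,\nu^*$. We must show that it is zero.

We claim that
\begin{equation}\label{eq:order}
\alpha\in A,\quad \alpha f\in\mathfrak k\quad\Longrightarrow\quad t^2\mid\alpha .
\end{equation}
Let $\omega\colon\C(1,4)\to A$ be a linear lift of the entry of $F$ with bottom label $+$ and top label $+^4$. Then $\omega(D\delta)\equiv1$ modulo $t$, while $\omega(a\delta)\equiv0$ for $a\in\I(2,4)$. The gluing pairing on $\C(5)$ is nondegenerate over $\mathbb Q(q)$, because the product of the diagonal entries of its Gram matrix has higher degree in $Q$ than any other term of the determinant. So there is $u\in\C(4,1)\ot\mathbb Q(q)$ with $uy=\omega(y)$ for all $y\in\C(1,4)$. For $a,a'\in\C(2,4)$ we get $ua=s^{-1}\omega(a\delta)\mu$, and so
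\[
s\,u\,a\,a'^*u^*=\omega(a\delta)\,\omega(a'\delta).
\]
If $\alpha f\in\mathfrak k$, then $\alpha DD^*$ is a sum of products $aa'^*$ with $a,a'\in\I(2,4)$. Thus $t^2$ divides $\alpha\,\omega(D\delta)^2$, which proves \eqref{eq:order}.

Now let $\kappa=\alpha f+\beta\nu+\beta'\nu^*\in\mathfrak k$. Apply \eqref{eq:order} to $H_1(H_2-s)\kappa$, $\kappa(H_2-s)H_1$ and $H_1\kappa H_1$, using lemma \ref{lem:hecke}. This gives
\[
t\mid\alpha-s\beta,\qquad t\mid\alpha-s\beta',\qquad t^2\mid s^2\alpha-st(\beta+\beta').
\]
Hence $t$ divides $\alpha,\beta,\beta'$, and then $t^2$ divides $\alpha$. So $\kappa\in(\varphi)$.
\end{proof}

Let $\Bb$ be the quotient of $\B$ by the tensor ideal generated by $\Phi$, and let $\Kb$ be the kernel of $\Bb\to\C$. We have shown that $\Kb(m)=0$ for $m\leq8$. The next two sections prove that $\Kb$ vanishes after localization at each maximal ideal $\mathfrak m$ of $A$.

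\section{The kernel away from $Q=3$}\label{sec:away}

When $t\notin\mathfrak m$ a dimension count suffices. It is a version of the path counting used for Brauer algebras in \cite{BEG}, arranged so that no idempotents are needed.

\begin{prop}\label{prop:away}
If $t\notin\mathfrak m$ then $\Kb_{\mathfrak m}=0$.
\end{prop}

\begin{proof}
By theorem \ref{thm:image}, $\Bb(m)_{\mathfrak m}$ maps onto the free module $\C(m)_{\mathfrak m}$ for even $m$. By Nakayama's lemma it is enough to prove $\dim\Bb(m)\leq r_m$ over the field $A/\mathfrak m$, over which we now work.

Let $v_j$ denote the class of the $(2j+1)$-dimensional irreducible complex representation of $SO(3)$, and let $\int$ be the multiplicity of $v_0$. Then $r_m=\int v_1^m$, since the binomial transform of each side is the sequence of Catalan numbers.

Put $\He'_j=\He_j$ for $j\leq3$ and $\He_j'=\He_j/(\xi,f)$ for $j\geq4$. If $M$ is a $\Bb$-module with $M(l)=0$ for $l<j$, then $M(j)$ is an $\He_j'$-module, by lemma \ref{lem:hecke}. Say that $M$ has \emph{type} $S$ if in addition $M(j)$ generates $M$ and is a quotient of the $\He'_j$-module $S$. A filtration of $S$ induces a filtration of $M$ with subquotients of the corresponding types.

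Suppose $M$ has type $S$, and consider the module $M^+(l)=M(l+1)$. The submodule generated by $M^+(j-1)$ has type $\Res S$, the restriction to $\He'_{j-1}$; it is zero if $j=0$. The quotient has type $\Ind S=\He'_{j+1}\ot_{\He'_j}S$. Indeed, $M(l+1)$ is spanned by basis tangles without caps applied to vectors $w\in M(j)$. The last endpoint lies either on a through strand, giving an element of the submodule, or on a cup, giving an element generated by the vectors $w\ot\cu$.

Let $I_j$ be the one-dimensional $\He'_j$-module on which all $H_l$ vanish. For $j\geq3$ let $S_j$ be the Temperley--Lieb module with basis $u_1,\dots,u_{j-1}$, where $H_lu_l=su_l$, $H_lu_{l\pm1}=u_l$, and $H_l$ kills the other basis vectors. For $j\geq4$ it is isomorphic to $\He'_jH_1$. In the following table, a sum indicates a filtration whose subquotients are quotients of the modules listed.
\[
\begin{array}{l|l|l|l}
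S&\Res S&\Ind S&\chi(S)\\ \hline
I_0&0&I_1&v_0\\
I_1&I_0&\He_2&v_1\\
I_j,\ j\geq2&I_{j-1}&I_{j+1}+S_{j+1}&v_j\\
\He_2&2I_1&\He_3&v_2+v_1\\
\He_3&3\He_2&I_4+3S_4&v_3+2v_2+v_0\\
S_3&\He_2&S_4&v_2\\
S_j,\ j\geq4&S_{j-1}+I_{j-1}&S_{j+1}&v_{j-1}
\end{array}
\]
Here $\Ind I_j$ is a quotient of the unreduced Burau module. The module $\Res S_3$ is generated by $u_2$. The module $\Ind S_j$ is generated by $u_1=H_1u_2$, so it is a quotient of $\He'_{j+1}H_1$. The remaining entries of the middle columns can be read off from the bases.

The last column defines $\chi$. Extending it additively, each row satisfies $\chi(\Res S)+\chi(\Ind S)=v_1\chi(S)$, by the Clebsch--Gordan rule. Induction on $m$ now gives $\dim M(m)\leq\int v_1^m\chi(S)$ for every module $M$ of a listed type $S$, the case $m=0$ being clear. Apply this to $M(m)=\Bb(m)$, which has type $I_0$.
\end{proof}

\section{The kernel near $Q=3$}\label{sec:near}

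The preceding count fails when $t\in\mathfrak m$, because $f$ survives in the Hecke quotient. Instead we single out an object $T$ in whose presence the functor $\Bb\to\C$ is full. We prove that it is then also faithful, and finally show that all relations can be detected using $T$.

\begin{prop}\label{prop:near}
If $t\in\mathfrak m$ then $\Kb_{\mathfrak m}=0$.
\end{prop}

Throughout this section the ground ring is $A_{\mathfrak m}$, in which $s$ and $\gamma$ are units. We adjoin direct sums and images of idempotents to our categories. Let $V$ be a single strand and $V^m$ its $m$th tensor power. For an object $N$, we write $\C(N)$ for the morphisms from $V^0$ to $N$, and similarly for $\Bb$ and $\Kb$.

Put $h=H/s$ and $E=1-h$, and let $W\subset V^2$ be the image of $h$. In $\C$, the map $\delta$ identifies $V$ with $W$. The maps $\cu_1,E_1\cu_2\colon V\to V^3$ pair with $\ca_1,\ca_2E_1$ by the matrix $\left(\begin{smallmatrix}s+1&1\\1&s\end{smallmatrix}\right)$, of determinant $\gamma$. Hence
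\begin{equation}\label{eq:eps}
\epsilon=E_1-\gamma^{-1}E_1\bigl(se_1-e_1e_2-e_2e_1+(s+1)e_2\bigr)E_1\in BMW_3
\end{equation}
is an idempotent. Its image $T$ is the common kernel of $H_1,\ca_1,\ca_2$, and
\begin{equation}\label{eq:cube}
V^3\cong T\oplus V\oplus V\oplus(W\ot V).
\end{equation}
Comparing ranks shows that $F(\epsilon)=0$. Conjugation by the half twist identifies $T$ with its dual. Also $T$ is a summand of $T\ot V^2$, because $\ca_3\cu_4=1$.

\begin{lem}\label{lem:inJ}
The kernel $K$ lies in the tensor ideal of $\B$ generated by $[\delta_2P]$.
\end{lem}

\begin{proof}
The module $\langle\delta_2P\rangle$ contains $Y\ot P$, hence $tY\ot Y$ by \eqref{eq:Pprop}, and hence $t\cu$. So it contains $J(6)$, by \eqref{eq:Jgen}. Let $\B'$ be the quotient of $\B$ by the ideal in the statement. By lemma \ref{lem:six}, every identity with six endpoints that holds after applying $F$ holds in $\B'$. In particular $t\cdot1_V=0$, the $H_j$ are commuting idempotents, and $\epsilon=0$. By \eqref{eq:eps}, on $m\geq3$ strands each $1-H_j$ is a sum of maps through $V^{m-2}$. So the same is true of $1-\Pi$, where $\Pi=H_1\cdots H_{m-1}$.

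Now $\Pi g_j=-q^{-1}\Pi$ and $\Pi\cu_j=0$, so $\Pi$ annihilates $\B'(m)$. Thus $F$ is injective on $\B'(m)$ if it is injective on $\B'(m-2)$. It is injective on $\B'(2)$, and $K(0)=0$, so the lemma follows.
\end{proof}

\begin{lem}\label{lem:WW}
In $\Bb$, the object $W\ot W\ot T$ is a summand of a sum of copies of $V^2\ot T$.
\end{lem}

\begin{proof}
Pass to the quotient of $\Bb$ by $\mathfrak m$ and by all maps through $V^2\ot T$. The functor $F$, reduced modulo $\mathfrak m$, descends to this quotient. An idempotent in the Jacobson radical is zero, so it suffices to show that $w=h\ot h\ot\epsilon$ vanishes there.

Modulo maps through $V^5$, lemma \ref{lem:hecke} says that the $H_j\in\operatorname{End}(V^7)$ satisfy the Temperley--Lieb relations with loop value $1$, and that $\Sigma=(H_2-1)f(H_2-1)$ vanishes. As a combination of Temperley--Lieb diagrams, $\Sigma=aa^*$, where $a$ is the idempotent $1-H$ with all four ends bent upward. Let $\alpha$ be the Temperley--Lieb diagram on six strands with cups $(1,2),(3,4)$ at the top and caps $(3,6),(4,5)$ at the bottom. Then $\alpha\Sigma\alpha^*=H_1H_3(1-H_5)$, which is the class of $w$. So $w$ is a sum of maps through $V^5$.

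Suppose $w=\sum a_lb_l$ is a sum of maps through $V^n$, with $n\in\{5,3,1\}$. Then $w=w^3=\sum a_l(b_lwa_{l'})b_{l'}$, and $F(b_lwa_{l'})=0$. Modulo maps through $V^{n-2}$, every endomorphism of $V^n$ is a scalar, since \eqref{eq:eps} gives $H_j=1$. This scalar is the $(+^n,+^n)$ entry of its image under $F$, as tangles are balanced. So $w$ is a sum of maps through $V^{n-2}$ if $n>1$, and is zero if $n=1$.
\end{proof}

\begin{lem}\label{lem:faithful}
For odd $r$, the map $i\colon\Bb(V^r\ot T)\to\C(V^r\ot T)$ is bijective.
\end{lem}

\begin{proof}
The target is killed by $F$, so the map is onto by theorem \ref{thm:image}. We prove $\Kb(V^r\ot N)=0$ for $N=W\ot T$ and for $N=T$, by induction on the total number $m$ of endpoints, taking $N=W\ot T$ first for each $m$. By proposition \ref{prop:four} we may assume $m\geq10$.

We know that $\Kb(V^{r-2}\ot W\ot N)=0$. For $N=W\ot T$ this follows from lemma \ref{lem:WW} and the induction hypothesis, and for $N=T$ it is the preceding case. Conjugating by a braid, we obtain for $j<r$:
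\begin{equation}\label{eq:unique}
\text{$i$ is injective on the elements of $\Bb(V^r\ot N)$ fixed by $h_j$.}
\end{equation}

Let $\Gb_j$ be the sum of the images of $H_l$ and $\cu_l$, for $1\leq l\leq j$, in $\Bb(V^r\ot N)$. Define $\Gamma_j$ in $\C$ in the same way, for any number of endpoints. By \eqref{eq:split}, $\Gamma_j$ is spanned by the partitions in which $l$ and $l+1$ share a block for some $l\leq j$.

First, $\Gb_{r-1}=\Bb(V^r\ot N)$. Indeed, by \eqref{eq:g} braids on the first $r$ points act by scalars modulo $\Gb_{r-1}$. This disposes of all basis tangles with an arc joining two of these points. Other basis tangles exist only if $r=5$ and $N=W\ot T$. Up to such a braid they consist of five nested cups, and after the idempotent of $N$ is applied this element is fixed by $h_4$.

It remains to show that an element $x\in\Kb\cap\Gb_j$, with $1\le j<r$, lies in $\Gb_{j-1}$. Write $x\equiv H_jy+\cu_jy'$ modulo $\Gb_{j-1}$, and put $a=\mu_j\,i(y)$. Then $\delta_ja+\cu_j\,i(y')\in\Gamma_{j-1}$. By \eqref{eq:split}, comparing the coefficients of the partitions in which $j,j+1$ lie in a block of size at least $3$ gives $a\in\Gamma_{j-1}$. So $a$ is a sum of terms $\delta_lz$ and $\cu_lz$ with $l<j$, where $z$ is fixed by the idempotent of $N$. We claim that $\delta_j$ applied to each term has a lift which is fixed by $h_j$ and lies in $\Gb_{j-1}+\im\cu_j$. There are three cases.

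(a) Let $l\leq j-2$. For $\delta_j\delta_lz$, take any lift and apply $h_lh_j$. For $\delta_j\cu_lz=\cu_l\delta_{j-2}z$, take any lift of $\delta_{j-2}z$ and apply $\cu_lh_{j-2}$.

(b) For $\delta_j\delta_{j-1}z$, choose a lift $\tilde z$ of $z$ and take
\[
H_j\cu_{j-1}\tilde z=(H_{j-1}\cu_j+\cu_{j-1}-\cu_j)\tilde z .
\]

(c) The element $\delta_j\cu_{j-1}z$ is $z$ with $Y$ inserted in positions $j-1,j,j+1$. Now $z\in J^{\rm odd}=\langle P,tY\rangle$ by \eqref{eq:Jgen}. The elements $Y\ot P$ and $Y\ot tY$ lie in $\I$ and have at most eight endpoints. Their lifts to $\Bb$ are therefore unique, and hence fixed by $h_1$ and $h_2$. Apply the tangles expressing $z$ to their remaining legs, move the first three legs into position, and apply the idempotent of $N$. The result is a lift fixed by both $h_{j-1}$ and $h_j$.

By \eqref{eq:unique}, $H_jy$ is the sum of these lifts. So $x\equiv\cu_jy''$ modulo $\Gb_{j-1}$, for some $y''\in\Bb(V^{r-2}\ot N)$. Then $\cu_j\,i(y'')\in\Gamma_{j-1}$, and the partition basis shows $i(y'')\in\Gamma_{j-2}$. By surjectivity and the induction hypothesis, $y''\in\Gb_{j-2}$. Hence $x\in\Gb_{j-1}$.
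\end{proof}

By bending strands, $i$ is now bijective on morphisms to or from any summand of $T\ot V^j$, provided that the total number of endpoints is even. The last ingredient concerns $\C$ alone. Let $p$ be the rotation of $P$ whose legs are read in the order $3,4,5,1,2$. By \eqref{eq:Pprop}, $p\in\C(L)$, where $L=T\ot V^2$.

\begin{lem}\label{lem:present}
Let $m\geq1$ and $y\in\C(L,V^m)$, with $yp=0$. Then $y$ is a sum of composites $L\xrightarrow{y'}T\ot V^j\to V^m$ with $j\geq 0$ and $y'p=0$.
\end{lem}

\begin{proof}
Let $M(m)$ be the quotient of $\C(L,V^m)$ by such composites. Then $M$ is a $\C$-module, generated by the class $u\in M(5)$ of the inclusion of $L$. There is a module map $\rho\colon M\to\C$ with $\rho(u)=p$. By construction $\rho$ is injective on $M(T\ot V^j)$, and we must prove that it is injective on $M(m)$. By \eqref{eq:cube} and $V\cong W\subset V^2$, it suffices to treat $m=2$. By \eqref{eq:Pprop}, $\rho(M(2))$ is a nonzero submodule of the free module $\C(2)$. So it is enough to show that $M(2)$ is spanned by one element.

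The idempotent $\epsilon$ kills $Y,\cu_1,\cu_2$ and $H_1\cu_2$. Hence $\C(T)=\C(T\ot V)=0$, and $M(T)=M(T\ot V)=0$. Consequently $u$ is killed by $\mu_4$ and $\ca_4$, as well as by $\mu_1,\ca_1,\ca_2$. Also, by \eqref{eq:eps},
\begin{equation}\label{eq:recover}
z\in M(4),\quad \mu_1z=\ca_1z=0\quad\Longrightarrow\quad \gamma z=\bigl((s+1)E_1\cu_2-\cu_1\bigr)\ca_2z .
\end{equation}
Take $z=\mu_2u$ and $\theta=\ca_2z\in M(2)$. By \eqref{eq:basic}, $z$ is killed by $\mu_1,\ca_1,\mu_3,\ca_3$. Applying $\ca_2\mu_3$ and $\ca_3$ to \eqref{eq:recover} gives
\[
\bigl((s+1)t/s+1\bigr)\mu\theta=0,\qquad \bigl((s+1)E-e\bigr)\theta=0,
\]
where the factor $t$ comes from a triangle. Thus $\mu\theta=0$ and $e\theta=(s+1)\theta$, so $\C_2\theta$ is spanned by $\theta$.

Let $M'$ be the quotient of $M$ by the submodule generated by $\theta$. In $M'$ we have $\mu_2u=0$, by \eqref{eq:recover}. The element $\mu_3u$ is killed by $\mu_1$ and $\ca_1$, and $\ca_2\mu_3u=\ca_2\mu_2u=0$. So $\mu_3u=0$, again by \eqref{eq:recover}, and then $\ca_3u=0$ by \eqref{eq:basic}. Thus in $M'$ the generator $u$ is killed by all $\mu_j$ and $\ca_j$. Every basis partition in $\C(5,2)$ has two adjacent bottom points in one block, and so kills $u$. Hence $M'(2)=0$, and $\theta$ spans $M(2)$.
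\end{proof}

\begin{proof}[Proof of proposition \ref{prop:near}]
Let $x\in\Kb(m)$, with $m\geq2$ even. The element $\tilde p=[\delta_5p]$ is a rotation of $[\delta_2P]$ and lies in $\Bb(L')$, where $L'=T\ot V\ot W$. By lemma \ref{lem:inJ}, $x=y\tilde p$ for some $y\in\Bb(L',V^m)$. In $\C$ the map $\delta_5$ identifies $L$ with $L'$. So lemma \ref{lem:present} gives
\[
i(y)=\sum a_lb_l,\qquad b_l\in\C(L',T\ot V^{j_l}),\qquad b_l\,i(\tilde p)=0 .
\]
We may take each $j_l$ odd, since in $\C$ the object $T\ot V^j$ is a summand of $T\ot V^{j+3}$. By lemma \ref{lem:faithful}, $a_l$ and $b_l$ have lifts $\tilde a_l,\tilde b_l$, and these satisfy $y=\sum\tilde a_l\tilde b_l$ and $\tilde b_l\tilde p=0$. Therefore $x=0$.
\end{proof}

\section{Arbitrary ground rings}\label{sec:rings}

Propositions \ref{prop:away} and \ref{prop:near} show that over $A$ the kernel $K$ is the tensor ideal generated by $\Phi$. It remains to pass from tensor ideals to two-sided ideals, and to change the ring.

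\begin{lem}\label{lem:twosided}
Over $A$, the kernel of $i\colon BMW_n\to\C_n$ is the two-sided ideal $(\Phi)$.
\end{lem}

\begin{proof}
Let $n\geq4$. The kernel is spanned by basis tangles applied to elements $\kappa\in K(8)$. Since $K(6)=0$, only tangles which lead all eight legs of $\kappa$ to the boundary contribute. We may choose the basis so that these legs pass over the other strands. Suppose that $4+r$ of them go to the top, with $r\geq0$; the other case is symmetric. Up to braids at the top and bottom, our element is $\kappa'\ot y$, with $\kappa'\in K(4-r,4+r)$ and $y$ a tangle. Bend $r$ legs of $\kappa'$ down to get $\kappa''\in K(4,4)$. Then
\[
\kappa'\ot y=(\kappa''\ot1_{n-4})\,(1_{4-r}\ot\{r\text{ nested cups}\}\ot y),
\]
which lies in $(\Phi)$ by proposition \ref{prop:four}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The elements $\Psi_k$ exist by theorem \ref{thm:image}. Let $\G=\C^{\rm even}/\I$. By lemma \ref{lem:flows} and theorem \ref{thm:image}, $F$ identifies $\G$ with $\bigoplus_{k\geq1}\G_k$, where $\G_k(2n)$ is the free $A/t$-module on the vectors $\sigma+\bar\sigma$ with $|\sigma|=6k$. Its rank is $\binom{2n}{n+3k}$. Each $\G_k$ is a $\B$-submodule, as tangles are balanced.

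By lemma \ref{lem:twosided}, the sequence
\[
0\to BMW_n/(\Phi)\to\C_n\to\G(2n)\to0
\]
is exact over $A$. The module $\C_n$ is free, and $\operatorname{Tor}_1^A(A/t,R)=\Ann_R(t)$. Tensoring with $R$ therefore gives (1). More precisely, the kernel of $\I\ot R\to\C\ot R$ is identified with $\G\ot_{A/t}\Ann_R(t)$ by the map $\bar x\ot r\mapsto (tx)\ot r$, and this map respects the action of tangles.

Elements of the kernel with fewer than $6k$ endpoints lie in $\bigoplus_{j<k}\G_j\ot\Ann_R(t)$, modulo $\Phi$. This is a proper submodule if $\Ann_R(t)\neq0$, which proves (3).

For (2) we must show that the elements $G_k=(YY^*)^{\ot k}\ot1_{n-3k}$ generate $\G(n,n)$ as a $BMW_n$-bimodule. Let $E_{\sigma\tau}$ be the sum of the matrix units at $(\sigma,\tau)$ and $(\bar\sigma,\bar\tau)$. Given words of length $n$ with $|\sigma|-|\tau|=6k$, choose a word $\lambda$ of length $n-3k$ with $|\lambda|=|\sigma|-3k=|\tau|+3k$. Put $\alpha=(+^{3k},\lambda)$ and $\beta=(-^{3k},\lambda)$. By lemma \ref{lem:flows}, $E_{\sigma\alpha}$ and $E_{\beta\tau}$ come from $BMW_n$. The product $E_{\sigma\alpha}F(G_k)E_{\beta\tau}$ equals $E_{\sigma\tau}$, plus the balanced matrix $E_{\sigma\sigma}$ when $n=3k$. The classes of these $E_{\sigma\tau}$ span $\G(n,n)$.
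\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}

\subsection{}
At $Q=3$ over $\mathbb C$, lemma \ref{lem:flows} says that graphs give the invariants of the two-dimensional representation of the symmetric group on three colors, while tangles give the invariants of the larger group $O(2)$. By theorem \ref{thm:image}, the image of the BMW algebra is the full preimage of the latter. It would be interesting to know whether the failure of surjectivity for other odd orthogonal quantum groups, at roots of unity where it occurs, is also governed by a pair of groups.

\subsection{}
Theorem \ref{thm:main} holds for any choice of the preimages $\Psi_k$, and section \ref{sec:image} gives a procedure for finding them. We have given a closed formula only for $\Psi_1$. The obvious candidate $\Psi_1^{\ot k}$ maps to $(Q-3)^k(YY^*)^{\ot k}$, with too high a power of $Q-3$. Is there a natural combination of $4$-valent graphs which represents $\Psi_k$ for every $k$?

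\begin{thebibliography}{99}

\bibitem{An} H.H. Andersen, \emph{Simple modules for Temperley--Lieb algebras and related algebras}, arXiv:1709.00248.

\bibitem{ALZ} H.H. Andersen, G.I. Lehrer and R.B. Zhang, \emph{Cellularity of certain quantum endomorphism algebras}, Pacific J. Math. 279 (2015), 11--35 [arXiv:1303.0984].

\bibitem{TA} T. Andersen, \emph{Endomorphism algebras of tensor powers of modules for quantum groups}, Ph.D. thesis, Aarhus University, 2012.

\bibitem{BEG} C. Bowman, J. Enyang and F. Goodman, \emph{The cellular second fundamental theorem of invariant theory for classical groups}, arXiv:1610.09009.

\bibitem{FK} P. Fendley and V. Krushkal, \emph{Link invariants, the chromatic polynomial and the Potts model}, Adv. Theor. Math. Phys. 14 (2010), 507--540 [arXiv:0806.3484].

\bibitem{HX} J. Hu and Z. Xiao, \emph{On a theorem of Lehrer and Zhang}, arXiv:1105.5287.

\bibitem{LZ1} G.I. Lehrer and R.B. Zhang, \emph{A Temperley--Lieb analogue for the BMW algebra}, in Representation Theory of Algebraic Groups and Quantum Groups, Progr. Math. 284 (2010), 155--190 [arXiv:0806.0687].

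\bibitem{LZ2} G.I. Lehrer and R.B. Zhang, \emph{On endomorphisms of quantum tensor space}, Lett. Math. Phys. 86 (2008), 209--227 [arXiv:0806.3807].

\bibitem{MW} H.R. Morton (based on joint work with A.J. Wassermann), \emph{A basis for the Birman--Wenzl algebra}, arXiv:1012.3116.

\bibitem{Ya} S. Yamada, \emph{An invariant of spatial graphs}, J. Graph Theory 13 (1989), 537--551.

\end{thebibliography}

\end{document}
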